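\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\capa{\operatorname{Cap}(\Omega)}
\newcommand\sarea{|\mathbb{S}^{n-1}|}
\newcommand\diver{\operatorname{div}}

\title{The parametric Willmore-type inequality\\ via a harmonic majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the parametric geometric inequality of Cederbaum and
Miehe for the electrostatic potential of a smooth bounded domain in $\R^n$, for
all admissible parameters and including its equality case. We compare one
subharmonic function with the harmonic function that has the same boundary
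values, and evaluate the difference at the boundary and at infinity. The
critical points of the potential require no analysis.
\end{abstract}

\section{Introduction and results}

Throughout, $n\geq3$ and $\Omega\subset\R^n$ is a bounded domain with smooth
boundary. Its exterior $E:=\R^n\setminus\overline\Omega$ is taken to be
connected; Remark~\ref{rem:cavities} covers the other case. The
\emph{electrostatic potential} of $\Omega$ is the function
$u\in C^\infty(\overline E)$ with
\[
\Delta u=0\ \text{ in }E,\qquad u=1\ \text{ on }\partial\Omega,\qquad
u(x)\to0\ \text{ as }|x|\to\infty .
\]
We write $\nu$ for the unit normal of $\partial\Omega$ pointing into $E$, and
$H$ for the mean curvature, so that $H=n-1$ on the unit sphere. The capacity
$\capa$ is normalized to be $1$ for the unit ball. Our purpose is to reprove the
main theorem of Cederbaum and Miehe~\cite[Theorem~1.1]{CM}.

\begin{theorem}[Parametric geometric inequality]\label{thm:main}
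Suppose that $\beta\geq\frac{n-2}{n-1}$, $d\geq0$, and $c+d\geq0$. Then
\begin{equation}\label{eq:main}
\begin{split}
&d(n-2)^{\beta+1}\sarea\capa^{\frac{n-2-\beta}{n-2}}\\
&\quad\leq\beta(c+d)\int_{\partial\Omega}|Du|^\beta H\,d\sigma
+\Big[d-\frac{(n-1)\beta(c+d)}{n-2}\Big]\int_{\partial\Omega}|Du|^{\beta+1}\,d\sigma .
\end{split}
\end{equation}
For $(c,d)\neq(0,0)$, the two sides agree precisely when $\Omega$ is a round
ball.
\end{theorem}

The right side of \eqref{eq:main} minus the left side equals
$d\,\mathcal A+(c+d)\,\mathcal B$, where
\begin{align*}
\mathcal A&:=\int_{\partial\Omega}|Du|^{\beta+1}\,d\sigma
-(n-2)^{\beta+1}\sarea\capa^{\frac{n-2-\beta}{n-2}},\\
\mathcal B&:=\beta\int_{\partial\Omega}
\Big(|Du|^\beta H-\frac{n-1}{n-2}|Du|^{\beta+1}\Big)d\sigma .
\end{align*}
So we have to show that $\mathcal A$ and $\mathcal B$ are both zero for balls
and both positive otherwise.

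The main application is the Willmore inequality. By H\"older's inequality with
$p=\beta+1$, the bound $\mathcal B\geq0$ gives
$\int_{\partial\Omega}|Du|^p\,d\sigma\leq
(n-2)^p\int_{\partial\Omega}\big|\frac{H}{n-1}\big|^p\,d\sigma$.
Combining this with $\mathcal A\geq0$ gives the following, in which $p=n-1$ is
the classical case.

\begin{corollary}[Generalized Willmore inequality \cite{AM}]
For $p\geq\frac{2n-3}{n-1}$,
\[
\sarea\capa^{\frac{n-1-p}{n-2}}\leq\int_{\partial\Omega}\Big|\frac{H}{n-1}\Big|^p d\sigma,
\]
with equality exactly for round balls.
\end{corollary}

\begin{remark}[Cavities]\label{rem:cavities}
Connectedness of $E$ is used tacitly in \cite{CM}. If $E$ has bounded
components, then $u\equiv1$ on them, and their boundaries contribute nothing to
the integrals in \eqref{eq:main}. Filling them in leaves the capacity unchanged
as well. Hence \eqref{eq:main} holds for every smooth bounded domain, and for
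$(c,d)\neq(0,0)$ it is an equality precisely when the filled-in domain is a
ball. For example, a spherical shell gives equality.
\end{remark}

\subsection{Strategy of proof of Theorem~\ref{thm:main}}

Fix $\beta\geq\frac{n-2}{n-1}$ and put
\begin{equation}\label{eq:f}
q:=\frac{n-1}{n-2}\,\beta\geq1,\qquad f:=u^{1-q}\,|Du|^\beta .
\end{equation}
Let $h$ be the harmonic function on $E$ that equals $f$ on $\partial\Omega$ and
tends to zero at infinity. Everything follows from the next statement.

\begin{theorem}[Harmonic majorant]\label{thm:majorant}
If $\Omega$ is a round ball, then $f=h$. Otherwise $f<h$ everywhere in $E$.
\end{theorem}

The reason is that $f$ is subharmonic wherever $Du\neq0$. At a critical point of
$u$ we have $f=0<h$, so such a point cannot interfere with the maximum
principle. Green's identity then shows that
\begin{equation}\label{eq:deficits}
\mathcal A=(n-2)\sarea\lim_{|x|\to\infty}|x|^{n-2}(h-f),\qquad
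\mathcal B=\int_{\partial\Omega}\partial_\nu(h-f)\,d\sigma ,
\end{equation}
and the signs of $\mathcal A$ and $\mathcal B$ can be read off.

\subsection{Relation to previous results}

The Willmore inequality goes back to Willmore~\cite{Willmore} and
Chen~\cite{Chen}. It has short geometric proofs, which do not involve $u$ and do
not give Theorem~\ref{thm:main}. The inequalities $\mathcal A\geq0$ and
$\mathcal B\geq0$ are due to Agostiniani and Mazzieri~\cite{AM}, who deduced
them from monotonicity formulas along the level sets of $u$. Cederbaum and
Miehe~\cite{CM} derived them from a divergence inequality. Monotonicity
formulas have also been used to treat nonnegative Ricci curvature~\cite{AFM1},
$p$-harmonic potentials~\cite{AFM2}, and $\mathrm{RCD}$ spaces~\cite{GV1,GV2}.

The differential inequality that we use is not new. Stein and Weiss~\cite{SW}
proved that $|Du|^{\frac{n-2}{n-1}}$ is subharmonic for every harmonic $u$, and
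they used harmonic majorants of this function in their theory of Hardy spaces.
The subharmonicity of $f$ was computed by Colding~\cite{Colding} for $\beta=2$
and by Colding and Minicozzi~\cite[Section~2]{ColdingMinicozzi} in general. In
those papers $f$ appears, up to a constant, as $b^{2-n}|Db|^\beta$ with
$b^{2-n}=u$. We include a proof. Comparing $f$ with a \emph{constant multiple of
$u$} is also a known device, which gives pointwise gradient bounds
\cite{PP,Colding,AM}. The step that we have not found in the literature is to
compare $f$ with its own harmonic extension $h$, and to recognize $\mathcal A$
and $\mathcal B$ in \eqref{eq:deficits}.

\paragraph{Outline.} Section~\ref{sec:prelim} lists the classical facts that we
use. Theorem~\ref{thm:majorant} is proved in Section~\ref{sec:majorant} and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:comparison}
compares the argument with the earlier ones.

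\section{Preliminaries}\label{sec:prelim}

We use the weak and strong maximum principles and the Hopf lemma
\cite[Chapter~3]{GT}. They give $0<u<1$ in $E$ and $\partial_\nu u<0$ on
$\partial\Omega$. Thus $Du=-|Du|\,\nu\neq0$ on $\partial\Omega$. We also use that
a closed connected totally umbilic hypersurface of $\R^n$ is a round sphere.

The only other input is the classical theory of the exterior Dirichlet problem,
which the Kelvin transform reduces to the interior one (see
\cite[Chapter~4]{ABR}, \cite[Chapters~2 and~6]{GT}, \cite{Kellogg}). Every
smooth function on $\partial\Omega$ has a unique extension
$\varphi\in C^\infty(\overline E)$ that is harmonic in $E$ and tends to zero at
infinity. There is a number $a_\varphi$ such that, as $|x|\to\infty$,
\begin{equation}\label{eq:expansion}
\varphi=a_\varphi|x|^{2-n}+O(|x|^{1-n}),\qquad
D\varphi=-(n-2)\,a_\varphi|x|^{-n}x+O(|x|^{-n}).
\end{equation}
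For the potential, Dirichlet's principle gives $a_u=\capa>0$, where
$(n-2)\sarea\capa$ is by definition the infimum of $\int_{\R^n}|D\omega|^2$ over
all $\omega\in C_c^\infty(\R^n)$ with $\omega=1$ on $\Omega$.

\begin{lemma}[Green's identity]\label{lem:green}
Every such $\varphi$ satisfies
\[
(n-2)\sarea\,a_\varphi=-\int_{\partial\Omega}\partial_\nu\varphi\,d\sigma
=\int_{\partial\Omega}\varphi\,|Du|\,d\sigma .
\]
\end{lemma}

\begin{proof}
The fields $D\varphi$ and $uD\varphi-\varphi Du$ are divergence free, so each has
the same flux through $\partial\Omega$ as through a large sphere $\{|x|=r\}$. By
\eqref{eq:expansion}, the latter fluxes tend to $-(n-2)\sarea a_\varphi$ and to
$0$, respectively, as $r\to\infty$. On $\partial\Omega$ we have $u=1$ and
$\partial_\nu u=-|Du|$.
\end{proof}

The function $f$ from \eqref{eq:f} is continuous on $\overline E$, and it is
smooth on $\{f>0\}=\{Du\neq0\}$. This set contains a neighborhood of
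$\partial\Omega$ in $\overline E$ and, by \eqref{eq:expansion}, a neighborhood of
infinity. Since $(n-2)q=(n-1)\beta$, the expansion of $u$ also gives
\begin{equation}\label{eq:flimit}
\lim_{|x|\to\infty}|x|^{n-2}f=\capa^{1-q}\big((n-2)\capa\big)^\beta
=(n-2)^\beta\capa^{\frac{n-2-\beta}{n-2}} .
\end{equation}
The boundary values $f=|Du|^\beta$ are smooth and positive. Hence $h$ exists,
and $h>0$ on $\overline E$ by the maximum principle.

\section{The harmonic majorant}\label{sec:majorant}

On $\{Du\neq0\}$ we extend $\nu$ as $-Du/|Du|$. We let $A$ be the second
fundamental form of the level sets of $u$ with respect to $\nu$, with trace $H$
and trace-free part $\mathring A$.

\begin{lemma}[Subharmonicity]\label{lem:sub}
On $\{Du\neq0\}$ we have $\partial_\nu|Du|=-H|Du|$ and
\[
\Delta f\geq\beta f\,|\mathring A|^2\geq0 .
\]
\end{lemma}

\begin{proof}
Write $g=|Du|$. At a given point, choose orthonormal coordinates with $e_n=\nu$,
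so that $Du=-ge_n$ there. Then $\partial_ig=-u_{in}$ for all $i$, and
$u_{ij}=-gA_{ij}$ for $i,j<n$. From $\Delta u=0$ we get $u_{nn}=gH$, which proves
the first claim. With $T:=\sum_{i<n}u_{in}^2$ we also get
\[
|D^2u|^2=g^2|A|^2+2T+g^2H^2,\qquad |Dg|^2=T+g^2H^2 .
\]
Let $\gamma=\frac{n-2}{n-1}$ and $v=g^\gamma$. Since $\Delta g^2=2|D^2u|^2$ and
$2-\gamma=\frac n{n-1}$,
\[
\Delta v=\gamma g^{\gamma-2}\Big(|D^2u|^2-\frac{n}{n-1}|Dg|^2\Big)
=\gamma g^{\gamma-2}\big(g^2|\mathring A|^2+\gamma T\big)
\geq\gamma v|\mathring A|^2 .
\]
Now put $w=v/u$. Then $f=uw^q$ because $q\gamma=\beta$, and
$\Delta v=u\Delta w+2\langle Du,Dw\rangle$ because $u$ is harmonic. As $q\geq1$,
\[
\Delta f=qw^{q-1}\Delta v+q(q-1)\,u\,w^{q-2}|Dw|^2
\geq q\gamma\,w^{q-1}v\,|\mathring A|^2=\beta f|\mathring A|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majorant}]
If $\Omega$ is the ball of radius $R$ about $z$, then $u=(R/|x-z|)^{n-2}$ and
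$f=(\frac{n-2}{R})^\beta u$. So $f$ is harmonic and $f=h$.

It remains to show that $\Omega$ is a ball if $f\geq h$ at some point of $E$.
The continuous function $f-h$ vanishes on $\partial\Omega$ and, by
\eqref{eq:flimit}, at infinity. It therefore attains a maximum $m\geq0$ in $E$.
At every point where it does so, $f\geq h>0$. Near such a point, $f-h$ is thus
smooth and subharmonic by Lemma~\ref{lem:sub}, and hence constant by the strong
maximum principle. So $\{f-h=m\}$ is open and closed in $E$, and $f-h$ is
constant on $E$.

It follows that $\Delta f=0$, and Lemma~\ref{lem:sub} gives $\mathring A=0$ on
$\partial\Omega$. Any component of $\partial\Omega$ is then a round sphere. The
connected sets $\Omega$ and $E$ lie on opposite sides of this sphere, so $\Omega$
is the ball that it bounds.
\end{proof}

\section{The parametric geometric inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
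Since $h=|Du|^\beta$ on $\partial\Omega$, Lemma~\ref{lem:green} gives
\[
(n-2)\sarea\lim_{|x|\to\infty}|x|^{n-2}h
=-\int_{\partial\Omega}\partial_\nu h\,d\sigma
=\int_{\partial\Omega}|Du|^{\beta+1}\,d\sigma .
\]
Together with \eqref{eq:flimit}, this proves the formula for $\mathcal A$ in
\eqref{eq:deficits}. On $\partial\Omega$ we have $u=1$, $\partial_\nu u=-|Du|$,
and $\partial_\nu|Du|=-H|Du|$, so
\begin{equation}\label{eq:fnormal}
-\partial_\nu f=\beta|Du|^\beta H-(q-1)|Du|^{\beta+1}.
\end{equation}
Integrating \eqref{eq:fnormal} and adding
$\int_{\partial\Omega}\partial_\nu h\,d\sigma
=-\int_{\partial\Omega}|Du|^{\beta+1}\,d\sigma$ proves the formula for
$\mathcal B$ in \eqref{eq:deficits}.

If $\Omega$ is a ball, then $h=f$ and so $\mathcal A=\mathcal B=0$. Otherwise
$h-f>0$ in $E$ by Theorem~\ref{thm:majorant}. Moreover, $h-f$ is smooth and
superharmonic near $\partial\Omega$ and on $\{|x|\geq r\}$ for some large $r$.
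As $h-f=0$ on $\partial\Omega$, the Hopf lemma gives $\partial_\nu(h-f)>0$ there.
Hence $\mathcal B>0$. Next, choose $\varepsilon>0$ such that
$h-f\geq\varepsilon|x|^{2-n}$ on $\{|x|=r\}$. Both sides tend to zero at
infinity, so the maximum principle extends this inequality to $\{|x|\geq r\}$.
Hence $\mathcal A\geq(n-2)\sarea\,\varepsilon>0$.
\end{proof}

\section{Comparison to the divergence inequality and monotonicity formula
approaches}\label{sec:comparison}

In our notation, the vector field of Cederbaum and Miehe is
\[
Z=(cu+d)\,Df-cf\,Du,\qquad\text{with}\qquad\diver Z=(cu+d)\,\Delta f .
\]
The pointwise inequality behind their proof is therefore the same as ours, and
the difference lies in the global step. For $\beta<1$, the field $Z$ may be
unbounded near the critical points of $u$. To justify the divergence theorem
there, \cite{CM} uses cut-off functions, the Morse--Sard theorem for analytic
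functions, a bound on the size of the critical set, the coarea formula, and a
differential inequality for integrals over the level sets of $|Du|^2$. A further
limit is needed for $\beta=\frac{n-2}{n-1}$. The proof in \cite{AM} has a similar
cut-off analysis, after a conformal change of metric, and obtains rigidity from
a splitting theorem. The versions in \cite{AFM2,GV1} likewise have to carry
integral identities or inequalities across the critical set.

Here the divergence theorem is applied only in Lemma~\ref{lem:green}, to smooth
fields built from two harmonic functions. All of the above is replaced by the
observation that $f=0<h$ at critical points, and the threshold exponent needs no
separate treatment. The earlier work does give additional information that
Theorem~\ref{thm:main} does not require and that we do not recover, such as
formulas for the derivatives of the monotone functionals at critical values.

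In another direction, the comparison with $h$ gives more than
Theorem~\ref{thm:main}, because we proved $\partial_\nu(h-f)\geq0$ at each
boundary point. Let $\Lambda(\varphi|_{\partial\Omega}):=-\partial_\nu\varphi$ be
the exterior Dirichlet-to-Neumann operator, with $\varphi$ as in
Section~\ref{sec:prelim}. By \eqref{eq:fnormal}, the inequality $\mathcal B\geq0$
is the integral of the following one.

\begin{corollary}[Pointwise inequality]
For $\beta\geq\frac{n-2}{n-1}$, we have
\[
\Lambda\big(|Du|^\beta\big)\leq\beta|Du|^\beta H
-\Big(\frac{n-1}{n-2}\,\beta-1\Big)|Du|^{\beta+1}
\qquad\text{on }\partial\Omega .
\]
Equality at a single point forces $\Omega$ to be a round ball.
\end{corollary}

\end{document}
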